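\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\A}{\mathfrak A}
\newcommand{\Mb}{\overline M}
\newcommand{\Nul}{\mathscr N(\overline M)}
\newcommand{\Ocal}{\mathscr O}
\newcommand{\dist}{\operatorname{dist}}

\title[Complete null curves from an Ahlfors function]{Complete null curves in the ball from powers of an Ahlfors function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\noindent{\bf Abstract}\ \ We give a short proof of the theorem of Alarc\'on and Forstneri\v c that any bordered Riemann surface embeds in the ball of $\C^3$ as a complete proper null curve. The proof rests on one explicit deformation, obtained by adding to the spinor of a null curve a term containing a high power of an Ahlfors function. This moves the whole boundary at once, and the gain in intrinsic distance can be read off from the derivative. No gluing of sprays, exposing of boundary points, or labyrinths are needed. The same deformation gives their theorem on proper null curves with a bounded coordinate.

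\smallskip
\noindent{\bf Keywords}\ \ Bordered Riemann surface, null curve, minimal surface, Calabi--Yau problem, Ahlfors function.

\smallskip
\noindent{\bf MSC (2020):}\ \ 53A10, 53C42, 32H02, 30E10.
\end{quote}

\section{Introduction}\label{sec:intro}

A holomorphic immersion $F$ of a Riemann surface in $\C^3$ is a \emph{null curve} if its derivative lies in the cone
\[
 \A=\{z\in\C^3: z_1^2+z_2^2+z_3^2=0\}.
\]
It is \emph{complete} if it maps divergent paths to paths of infinite length. The real part of a null curve is a conformal minimal immersion in $\R^3$, and its metric is half that of $F$. This ties null curves to the Calabi--Yau problem, which asks about complete bounded minimal surfaces. Nadirashvili \cite{Nad} found the first such surface, a disc. Alarc\'on and L\'opez \cite{AL} obtained complete proper null curves of any topology in convex domains, without control of the complex structure. Alarc\'on and Forstneri\v c then showed that the complex structure can be prescribed.

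\begin{theorem}[{\cite[Theorem 1.1]{AF15}}]\label{th:ball}
If $M$ is a bordered Riemann surface, then there is a holomorphic null embedding of $M$ in the open unit ball $\B\subset\C^3$ which is proper and complete.
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.2]{AF15}}]
Such a surface $M$ is the conformal structure of a complete bounded immersed minimal surface in $\R^3$.
\end{corollary}

The purpose of this paper is to give a simpler proof of Theorem \ref{th:ball}, including its more precise form with approximation (Theorem \ref{th:main}).

The proof in \cite{AF15} solves a Riemann--Hilbert problem on small discs along the boundary $bM$. The solutions are joined to the rest of the curve by gluing holomorphic sprays, a nonlinear $\overline\partial$-problem. This deforms only arcs of $bM$, and it may create shortcuts. The boundary is therefore first subdivided, long null arcs are attached at the division points, and the surface is stretched along them by the Mergelyan theorem for null curves and the exposing theorem of Forstneri\v c and Wold \cite{FW}. The later treatments known to us obtain stronger conclusions, such as continuity up to the boundary, but still combine Riemann--Hilbert deformations on arcs with exposing of points; see \cite{ADFL}, the monograph \cite[Chapters 6--7]{AFLbook}, and the recent paper \cite{AF26}.

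Three observations make these constructions unnecessary for Theorem \ref{th:ball}.

\begin{enumerate}[\rm (1)]
\item \emph{The deformation can be written down globally.} Let $h$ be holomorphic on $\Mb$ and nonconstant, with $|h|=1$ on $bM$. Replace the spinor $s$ of $F$ by $s+\sqrt{2N}\,h^Nw$, where $w$ is meromorphic. The resulting periods are exponentially small in $N$ and are removed by solving a linear system. Near $bM$ the new curve is $F+h^{2N}W+o(1)$, where the null vector field $W$ is essentially arbitrary on $bM$.

\item \emph{This deformation leaves no shortcuts.} On the collar $|h|^{2N}\ge 1/2$ the term $W\,d(h^{2N})$ dominates the derivative. Any path crossing the collar therefore has length at least a fixed multiple of $\min|W|$.

\item \emph{Orthogonality may fail once at each point.} To stay in the ball one wants $W\perp F$, but a nowhere vanishing null field with this property need not exist along a closed curve. We give up orthogonality on one arc of each boundary curve, and use disjoint arcs at different steps. With steps of size $\frac14(1-|F|^2)$, the quantity $1-|F|^2$ is comparable to $1/n$ on $bM$ after $n$ steps. This gives properness and completeness together.
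\end{enumerate}

The first observation also yields, in a few lines, the other main theorem of \cite{AF15}. The results of that paper on null curves in $SL_2(\C)$ and Bryant surfaces with bordered domain are deduced there from these two theorems.

\begin{theorem}[{\cite[Theorem 1.4]{AF15}}]\label{th:coord}
If $M$ is a bordered Riemann surface, then there is a proper holomorphic null embedding $M\to\C^3$ whose third coordinate is bounded.
\end{theorem}

Several ingredients come from earlier work. Adding a term of the form $\sqrt N\zeta^Nw(\zeta)$ to a spinor on the disc, and the dimension count which prevents branch points, are from \cite[Lemma 3.1]{AF15}. Variable directions along an arc of the circle appear in \cite[Lemma 3.1]{ADFL}. Inner functions on bordered surfaces were used for curves without the nullity condition in \cite{CF}. Correcting periods by scalar multipliers is the method of \cite{AFL}, and the general position argument follows \cite{AF14}. Orthogonal steps whose sizes are square summable but not summable go back to \cite{Nad}. The dominance of one high power on a thin annulus is familiar from lacunary series; compare the complete bounded holomorphic discs of Jones \cite{Jones}. The alternation of two directions in \S\ref{sec:coord} is proposed in \cite{AF15}, where it is noted that a deformation of the whole boundary would allow it to be carried out directly. The contribution here is Lemma \ref{lem:RH}, with its distance estimate, and the recursion in \S\ref{sec:ball}.

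The proofs of Theorems \ref{th:ball} and \ref{th:coord} use only Sard's theorem and classical function theory on Riemann surfaces, recalled in \S\ref{sec:prelim}. One result on null curves is quoted, and it serves only to allow initial maps of class $\mathscr C^1$ in the approximation statements.

\section{Preliminaries}\label{sec:prelim}

We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Hermitian product and norm on $\C^3$, and $z\cdot z'=\sum z_jz_j'$ for the bilinear product. Put $\A_*=\A\setminus\{0\}$ and $\C^2_*=\C^2\setminus\{0\}$.

\subsection{Bordered Riemann surfaces}
Throughout, $M$ is the interior of a compact connected Riemann surface $\Mb$ with nonempty smooth boundary $bM$. We regard $\Mb$ as a domain with real analytic boundary in its double. The letter $R$ denotes an open neighborhood of $\Mb$ obtained by adding a thin annulus along each boundary curve; it is shrunk when needed. Forms are measured in a fixed conformal metric on the double. For compact $K\subset\Mb$ we set $\|f\|_{0,K}=\max_K|f|$ and $\|f\|_{1,K}=\max_K(|f|+|df|)$. We use the following classical facts.

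\begin{enumerate}[\rm (A)]
\item (Ahlfors \cite{Ahl}.) There is a nonconstant function $h$, holomorphic near $\Mb$, with $|h|=1$ on $bM$.
\item (Runge--Mergelyan; see \cite{Bishop} and \cite[Theorem 10]{Royden}.) Let $\Gamma\subset R$ be a finite graph with piecewise smooth edges. Let $E\subset R\setminus\Gamma$ be a finite set meeting every component of $R\setminus\Gamma$ that is relatively compact in $R$. Then every continuous function on $\Gamma$ is a uniform limit of meromorphic functions on $R$ with no poles outside $E$.
\item Holomorphic line bundles on $R$ are trivial \cite[\S30]{Forster}, and $R$ has a holomorphic function without critical points \cite{GN}.
\end{enumerate}

Fix $h$ as in (A), and a zero $p\in M$ of $h$. We have $|h|<1$ on $M$, and $dh\neq0$ on $bM$ by the Hopf lemma. The compact sets
\[
 M_r=\{x\in M:|h(x)|\le r\},\qquad r<1,
\]
exhaust $M$. We only use $r$ so close to $1$ that $dh\ne0$ on $A_r=\Mb\setminus\mathring M_r$. Then $h$ is a finite covering of the annulus $\{r\le|\zeta|\le1\}$ by $A_r$. The lifts of radial segments, which we call \emph{radial arcs}, retract $\Mb$ onto $M_r$. In particular $M_r$ is connected and smoothly bounded.

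\subsection{Null curves and spinors}
Let $\Nul$ be the set of null curves defined on some $R$. An \emph{embedding} in $\Nul$ is an element that is injective on $\Mb$. The set $\Nul$ is nonempty, since it contains $(\phi,i\phi,0)$ for any noncritical holomorphic function $\phi$. We write $\dist_F$ for the distance induced on $\Mb$ by $F\in\Nul$.

The quadratic map
\[
 \pi(u,v)=\bigl(u^2-v^2,\ i(u^2+v^2),\ 2uv\bigr)
\]
is a double covering $\C^2_*\to\A_*$. It identifies $\CP^1$ with the conic $Q\subset\CP^2$ defined by $\A$. By (C), the Gauss map $[dF]\colon R\to Q\cong\CP^1$ of $F\in\Nul$ lifts to a holomorphic map $s\colon R\to\C^2_*$, the \emph{spinor}. Thus
\begin{equation}\label{eq:spinor}
 dF=\pi(s)\,\theta
\end{equation}
for a nowhere vanishing holomorphic $1$-form $\theta$. We call $F$ \emph{nonflat} if its Gauss map is nonconstant. A line meets $Q$ in at most two points, so in that case $c\cdot dF\not\equiv0$ for every $c\in\C^3\setminus\{0\}$.

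\begin{lemma}\label{lem:periods}
Let $F\in\Nul$ be nonflat. Let $\gamma_1,\dots,\gamma_l$ be loops forming a basis of $H_1(R;\mathbb Z)$, and let $\gamma_0$ be a path in $R$ with distinct endpoints. Then the following linear map is surjective:
\[
 \Ocal(R)\ni m\longmapsto\Bigl(\int_{\gamma_j}m\,dF\Bigr)_{j=0}^l\in(\C^3)^{l+1}.
\]
\end{lemma}

\begin{proof}
Changing the basis, or changing $\gamma_0$ with its endpoints fixed, composes the map with a linear automorphism. We may thus assume that the loops form a wedge of circles onto which $R$ deformation retracts, and that $\gamma_0$ is an arc meeting the wedge only at its initial point. The union $\Gamma$ of these curves satisfies (B) with $E=\emptyset$. Suppose that $\sum_j\int_{\gamma_j}m\,(c_j\cdot dF)=0$ for some $c_j\in\C^3$ and all $m\in\Ocal(R)$. By (B) this holds for all continuous $m$ on $\Gamma$. Hence $c_j\cdot dF$ vanishes along $\gamma_j$, and therefore on $R$. So all $c_j$ are zero.
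\end{proof}

The next lemma is contained in \cite[Theorems 2.3 and 2.4]{AF14}. In our setting it has a short proof.

\begin{lemma}\label{lem:gp}
Nonflat embeddings are dense in $\Nul$ for the norm $\|\cdot\|_{1,\Mb}$.
\end{lemma}

\begin{proof}
If $F$ is flat, then $dF=\pi(e)\,d\phi$ with $e\in\C^2_*$ constant and $\phi$ noncritical. Take $e'\in\C^2$ independent of $e$. For small $t\ne0$ the form $\pi(e+t\phi e')\,d\phi$ is exact, being polynomial in $\phi$, and it integrates to a nonflat null curve close to $F$. So assume that $F$ is nonflat.

As $F$ is an immersion, the diagonal of $\Mb\times\Mb$ has an open neighborhood $U$ such that maps $\mathscr C^1$-close to $F$ separate all pairs $(x,y)\in U$ with $x\ne y$. Consider the vector space of holomorphic maps $H\colon R\to\C^3$ with $dH=m\,dF$ for some $m\in\Ocal(R)$. By Lemma \ref{lem:periods}, the map $H\mapsto H(x)-H(y)$ takes this space onto $\C^3$ whenever $x\neq y$. By compactness, one finite dimensional subspace $X$ has this property for all $(x,y)$ in an open set $\Omega\subset R\times R$ containing $(\Mb\times\Mb)\setminus U$. Then
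\[
 \{(H,x,y)\in X\times\Omega:(F+H)(x)=(F+H)(y)\}
\]
is empty or a complex manifold of dimension $\dim X+2-3$. Its projection to $X$ has measure zero. For small $H$ outside this projection, $F+H$ is injective on $\Mb$. It is a nonflat null curve because $d(F+H)=(1+m)\,dF$ with $m$ small.
\end{proof}

We say that $F\colon\Mb\to\C^3$ is a \emph{$\mathscr C^1$ null immersion} if it is a $\mathscr C^1$ immersion of $\Mb$ and a null curve on $M$. The result on null curves mentioned in the introduction is the following.

\begin{enumerate}[\rm (D)]
\item (\cite[Theorem 2.3(c)]{AF14}.) Every $\mathscr C^1$ null immersion of $\Mb$ is a limit of elements of $\Nul$ in the norm $\|\cdot\|_{1,\Mb}$.
\end{enumerate}

\subsection{Passing to the limit}\label{ss:limit}
Both constructions below produce embeddings $F_n\in\Nul$ and sets $K_n=M_{r_n}$ for $n\ge0$, with $r_n$ strictly increasing to $1$. Once $F_n$ and $K_n$ are known, we choose $\epsilon_n>0$, with $\epsilon_n<\epsilon_{n-1}/2$ if $n\geq1$. We take it so small that every holomorphic map $G\colon M\to\C^3$ with $\|G-F_n\|_{1,K_n}<2\epsilon_n$ is injective on $K_n$ and satisfies $|dG|\ge\frac12|dF_n|$ there. Such an $\epsilon_n$ is called \emph{admissible}. If $\|F_{n+1}-F_n\|_{1,K_n}<\epsilon_n$ for all $n$, then $F_n$ converges on compact subsets of $M$ to an injective null curve $G$, and
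\begin{equation}\label{eq:limit}
 \|G-F_n\|_{1,K_n}<2\epsilon_n,\qquad |dG|\ge\tfrac12|dF_n|\ \text{ on }K_n .
\end{equation}

\section{A Riemann--Hilbert problem along the whole boundary}\label{sec:RH}

The following lemma moves each boundary point $x$ close to the circle with center $F(x)$ and radius vector $V(x)$. Compared with \cite[Theorem 3.4]{AF15}, it deforms entire boundary curves and adds the distance estimate (iii).

\begin{lemma}\label{lem:RH}
Let $F\in\Nul$, let $V\colon bM\to\A_*$ be continuous, and put $\delta=\min_{bM}|V|$. Given a compact set $K\subset M$ and $\epsilon>0$, there are an embedding $G\in\Nul$ and a continuous function $\lambda$ on $bM$ with $|\lambda|=1$ such that
\begin{enumerate}[\rm (i)]
\item $\|G-F\|_{1,K}<\epsilon$,
\item $|G-F-\lambda V|<\epsilon$ on $bM$, and
\item $\dist_G(K,bM)>\delta/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:gp} we may assume that $F$ is nonflat. The three conditions are stable under $\mathscr C^1$-small changes of $G$, so by the same lemma we need not make $G$ injective. Write $dF=\pi(s)\theta$ as in \eqref{eq:spinor}, and fix a homology basis of loops $\gamma_1,\dots,\gamma_l$ in $M$.

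\smallskip\noindent\emph{Step 1: Choosing the direction.}
The function $a=h\theta/dh$ is holomorphic and zero-free near $bM$. On each boundary curve, the map $V/a$ lifts through the double covering $\pi$, either as it stands or after multiplication by a unimodular function of winding number one. Hence $a\,\pi(w_0)=\lambda_0V$ for continuous maps $w_0\colon bM\to\C^2_*$ and $\lambda_0\colon bM\to\{|\zeta|=1\}$.

By (B) with $\Gamma=bM$ and $E=\{p\}$, approximate $w_0$ on $bM$ by a meromorphic $\C^2$-valued map $w$ on $R$ with no pole except $p$. After adding a small constant vector to $w$, the vectors $s(x)$ and $w(x)$ are linearly independent for all $x\in bM$. Indeed, the bad constants are the values of the smooth map $(x,t)\mapsto t\,s(x)-w(x)$ on the real $3$-manifold $bM\times\C$, so they have measure zero in $\C^2$. Put $W=a\,\pi(w)$. If the approximation is close enough, then
\begin{equation}\label{eq:W}
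 |W-\lambda_0V|<\epsilon\quad\text{and}\quad |W|>\tfrac34\delta\qquad\text{on }bM .
\end{equation}
Fix $r<1$ so close to $1$ that $\mathring M_r$ contains $K$ and the loops $\gamma_j$, and that on $A=A_r$ we have $|W|>\frac34\delta$ and $s,w$ are pointwise independent. All these data now stay fixed. The symbols $O$ and $o$ refer to $N\to\infty$ and are uniform on the sets indicated.

\smallskip\noindent\emph{Step 2: The deformation and its periods.}
Since $h(p)=0$, for large $N$ the map and the $1$-form
\[
 s_N=s+\sqrt{2N}\,h^Nw,\qquad \Phi_N=\pi(s_N)\,\theta
\]
are holomorphic on $R$, and $h^Nw=O(r^N)$ on $M_r$. Thus $s_N$ has no zeros on $M_r$ for large $N$. It has none on $A$ either, since $s$ and $w$ are independent there. As $\pi$ is quadratic and $2Nh^{2N}\pi(w)\theta=W\,d(h^{2N})$ on $A$, we have
\begin{align}
 \Phi_N&=dF+O(\sqrt N\,r^N) &&\text{on }M_r,\label{eq:in}\\
 \Phi_N&=dF+W\,d(h^{2N})+O(\sqrt N\,|h|^N)&&\text{on }A.\label{eq:out}
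\end{align}

Let $P(\Phi)=(\int_{\gamma_j}\Phi)_{j=1}^l$ denote the periods of a form $\Phi$. By Lemma \ref{lem:periods} there is a subspace $Y\subset\Ocal(R)$ of dimension $3l$ on which $m\mapsto P(m\,dF)$ is an isomorphism onto $(\C^3)^l$. By \eqref{eq:in}, the linear maps $Y\ni m\mapsto P(m\Phi_N)$ converge to this isomorphism, and $P(\Phi_N)=O(\sqrt N r^N)$. So for large $N$ there is $m_N\in Y$ with
\[
 P\bigl((1+m_N)\Phi_N\bigr)=0,\qquad \|m_N\|_{0,\Mb}=O(\sqrt N\,r^N).
\]
(If $l=0$, take $m_N=0$.) For large $N$ the form $(1+m_N)\Phi_N$ is thus exact, null, and zero-free on $\Mb$. Hence
\[
 G_N(x)=F(p)+\int_p^x(1+m_N)\Phi_N
\]
belongs to $\Nul$. Since $\Phi_N=O(N)$ on $\Mb$, we get
\begin{equation}\label{eq:dG}
 dG_N=\Phi_N+O(N^{3/2}r^N)=\Phi_N+o(1)\qquad\text{on }\Mb .
\end{equation}
We show that $G=G_N$ satisfies the lemma when $N$ is large.

\smallskip\noindent\emph{Step 3: The position of $G_N$.}
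By \eqref{eq:in} and \eqref{eq:dG} we have $\|G_N-F\|_{1,M_r}\to0$, which gives (i). On $A$ put $D_N=G_N-F-h^{2N}W$. Then $D_N=o(1)$ on $bM_r$. By \eqref{eq:out} and \eqref{eq:dG},
\[
 dD_N=-h^{2N}dW+O(\sqrt N\,|h|^N)+o(1)=O(\sqrt N\,|h|^N)+o(1)\qquad\text{on }A.
\]
Integrate along the radial arcs, parametrized by $t=|h|\in[r,1]$. Their speed is bounded, and $\int_r^1\sqrt N\,t^N dt\le N^{-1/2}$. Hence $D_N=o(1)$ on $A$. In view of \eqref{eq:W}, this gives (ii) with $\lambda=h^{2N}\lambda_0$.

\smallskip\noindent\emph{Step 4: The distance to the boundary.}
For large $N$, the collar $C_N=\{x\in\Mb:|h(x)|^{2N}\ge1/2\}$ lies in $A$. On $C_N$ we have
\[
 |d(h^{2N})|\ge N|dh|,\qquad dG_N=W\,d(h^{2N})+O(\sqrt N),
\]
again by \eqref{eq:out} and \eqref{eq:dG}. Since $\min_A|dh|>0$ and $\min_A|W|>\frac34\delta$, it follows for large $N$ that
\[
 |dG_N|\ge\tfrac34\delta\,|d(h^{2N})|\qquad\text{on }C_N .
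\]
Every path from $K$ to $bM$ has a subarc in $C_N$ along which $|h^{2N}|$ goes from $1/2$ to $1$. The image of this subarc under $G_N$ has length at least $\frac38\delta$. This proves (iii).
\end{proof}

\section{Complete proper null curves in the ball}\label{sec:ball}

We prove Theorem \ref{th:ball} in the following form, which is \cite[Theorem 4.1]{AF15}. To obtain Theorem \ref{th:ball}, apply it to a small multiple of any element of $\Nul$; in that case (D) is not needed.

\begin{theorem}\label{th:main}
Let $F\colon\Mb\to\C^3$ be a $\mathscr C^1$ null immersion with image in an open ball $B$. Given a compact set $K\subset M$ and $\epsilon>0$, there is a complete proper holomorphic null embedding $G\colon M\to B$ with $\|G-F\|_{0,K}<\epsilon$.
\end{theorem}

After a translation and a dilation we have $B=\B$. Let $\mathscr E$ be the set of embeddings $F\in\Nul$ with $F(\Mb)\subset\B$ and $F(bM)\cap\A=\emptyset$. The last condition holds after almost every translation of $F$, because the bad translations are the values of $(x,w)\mapsto\pi(w)-F(x)$ on the real $5$-manifold $bM\times\C^2$. For $F\in\mathscr E$ put
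\[
 g_F=(1-|F|^2)\big|_{bM}\colon bM\to(0,1].
\]
A \emph{gap} is a subset of $bM$ which meets each boundary curve in one nonempty open arc with distinct endpoints. The inductive step is as follows.

\begin{lemma}\label{lem:step}
Given $F\in\mathscr E$, a gap $J$, a compact set $K\subset M$, and $\epsilon>0$, there is $G\in\mathscr E$ such that
\begin{enumerate}[\rm (L1)]
\item $\|G-F\|_{1,K}<\epsilon$ and $\|G-F\|_{0,\Mb}<\max g_F$,
\item $\frac13<g_G/g_F<3$ on $bM$,
\item $\frac1{16}<1/g_G-1/g_F<1$ on $bM\setminus J$, and
\item $\dist_G(K,bM)>\frac1{12}\min g_F$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main} assuming Lemma \ref{lem:step}]
By (D), Lemma \ref{lem:gp} and a small translation, choose $F_0\in\mathscr E$ with $\|F_0-F\|_{0,\Mb}<\epsilon/2$. Choose $K_0=M_{r_0}\supset K$, and fix \emph{pairwise disjoint} gaps $J_0,J_1,J_2,\dots$. We write $g_n=g_{F_n}$.

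Given $F_n$ and $K_n$, pick an admissible $\epsilon_n<\epsilon/4$ as in \S\ref{ss:limit}. Let $F_{n+1}$ be the map given by Lemma \ref{lem:step} for the data $(F_n,J_n,K_n,\epsilon_n)$. By (L4) and continuity, we can choose $K_{n+1}=M_{r_{n+1}}$, with $(1+r_n)/2<r_{n+1}<1$, such that
\begin{gather}
 \dist_{F_{n+1}}(K_n,bK_{n+1})>\tfrac1{12}\min g_n,\label{eq:wall}\\
 1-|F_{n+1}|^2<2\max g_{n+1}\quad\text{on }\Mb\setminus K_{n+1}.\label{eq:collar}
\end{gather}
By \S\ref{ss:limit}, the sequence converges to an injective null curve $G\colon M\to\C^3$ with $\|G-F\|_{0,K}<\epsilon$. We have $|G|\le1$, hence $|G|<1$ by the maximum principle.

Fix $x\in bM$ and consider the numbers $1/g_n(x)$, starting from $1/g_0(x)\ge1$. The point $x$ lies in at most one gap. By (L3), every step but at most one adds a number between $1/16$ and $1$. By (L2), the exceptional step multiplies by a number between $1/3$ and $3$. Therefore
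\[
 \frac13\Bigl(1+\frac{n-1}{16}\Bigr)\le\frac1{g_n(x)}\le3\Bigl(\frac1{g_0(x)}+n\Bigr).
\]
With $c=\frac13\min g_0>0$, this gives
\begin{equation}\label{eq:rate}
 \frac{c}{n+1}\le g_n\le\frac{48}{n+1}\qquad\text{on }bM,\quad n\ge0 .
\end{equation}

\emph{Properness.} Let $n\geq1$. On $K_{n+1}\setminus K_n$, we have by \eqref{eq:collar}, (L1), \eqref{eq:limit} and \eqref{eq:rate} that
\[
 1-|G|\le(1-|F_n|^2)+|F_{n+1}-F_n|+|G-F_{n+1}|<\frac{144}{n+1}+2\epsilon_{n+1}.
\]
The right side tends to $0$. So $G\colon M\to\B$ is proper, and hence an embedding.

\emph{Completeness.} For every large $n$, a divergent path in $M$ has a subarc which joins $bK_n$ to $bK_{n+1}$ and otherwise lies in $\mathring K_{n+1}\setminus K_n$. These subarcs do not overlap. By \eqref{eq:limit}, \eqref{eq:wall} and \eqref{eq:rate}, the image of the $n$-th one under $G$ has length at least $c/(24(n+1))$. The sum of these lengths is infinite.
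\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step}]
For $z\notin\A$ we have $\bar z\cdot\bar z\ne0$, so the projective line $\{v:\langle v,z\rangle=0\}$ is not tangent to the conic $Q$. It meets $Q$ in two distinct points, which depend continuously on $z$. The set $bM\setminus J$ is a disjoint union of compact arcs on which $F\notin\A$. Along these arcs we can therefore choose a continuous field $\vartheta$ of unit null vectors with $\langle\vartheta,F\rangle=0$. The set of unit null vectors is path connected, so $\vartheta$ extends to a continuous field of unit null vectors on all of $bM$.

Put $g=g_F$ and $V=\frac14g\,\vartheta$. For any $\lambda\in\C$ with $|\lambda|=1$ we have on $bM$
\[
 \tilde g:=1-|F+\lambda V|^2=g\Bigl(1-\frac12\Re\langle\lambda\vartheta,F\rangle-\frac g{16}\Bigr).
\]
Hence $\frac7{16}\le\tilde g/g\le\frac32$ on $bM$. On $bM\setminus J$ the middle term vanishes, and
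\[
 \frac1{\tilde g}-\frac1g=\frac1{16-g}\in\Bigl(\frac1{16},\frac1{15}\Bigr].
\]
So $\tilde g$ satisfies the strict inequalities required of $g_G$ in (L2) and (L3). By compactness, it does so with a margin that is uniform in $\lambda$ and in the boundary point.

Apply Lemma \ref{lem:RH} to $F$, $V$, $K$ and a sufficiently small $\epsilon'\le\epsilon$. By (ii), the resulting embedding $G$ satisfies (L2) and (L3), and on $bM$ we have $|G|<1$ and $|G-F|<\frac14g+\epsilon'<\max g$. The maximum principle and (i) give $G(\Mb)\subset\B$ and (L1). Condition (L4) is (iii). All the inequalities are strict, so a small translation puts $G$ in $\mathscr E$ and preserves them.
\end{proof}

\section{Proper null curves with a bounded third coordinate}\label{sec:coord}

The following statement contains Theorem \ref{th:coord} and its more precise form \cite[Theorem 5.1]{AF15}.

\begin{theorem}
Let $F\colon\Mb\to\C^3$ be a $\mathscr C^1$ null immersion. Given a compact set $K\subset M$ and $\epsilon>0$, there is a proper holomorphic null embedding $G\colon M\to\C^3$ with $\|G-F\|_{0,K}<\epsilon$ and $|z_3\circ G-z_3\circ F|<\epsilon$ on all of $M$.
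\end{theorem}

\begin{proof}
Assume that $\epsilon<1$. By (D) and Lemma \ref{lem:gp}, choose an embedding $F_0\in\Nul$ with $\|F_0-F\|_{0,\Mb}<\epsilon/2$, and take $K_0=M_{r_0}\supset K$. The unit vectors $\vartheta_n=(1,(-1)^ni,0)/\sqrt2$ are null, and $\langle\vartheta_n,\vartheta_{n-1}\rangle=0$.

Given $F_n$ and $K_n$, pick an admissible $\epsilon_n<\epsilon/4$. Let $F_{n+1}$ be given by Lemma \ref{lem:RH} for $F_n$, $K_n$, $\epsilon_n$ and the constant field $V=(\|F_n\|_{0,\Mb}+n+2)\,\vartheta_n$. By (ii) we have $|\langle F_{n+1},\vartheta_n\rangle|>n+1$ on $bM$. Choose $K_{n+1}=M_{r_{n+1}}$, with $(1+r_n)/2<r_{n+1}<1$, so that this inequality holds on $\Mb\setminus K_{n+1}$. By (ii) and the maximum principle, we also have
\[
 |\langle F_{n+1}-F_n,\vartheta_{n-1}\rangle|<\epsilon_n,\qquad |z_3\circ F_{n+1}-z_3\circ F_n|<\epsilon_n\qquad\text{on }\Mb .
\]
Let $G$ be the limit from \S\ref{ss:limit}. Since $\sum\epsilon_n<\epsilon/2$, it satisfies both required estimates. For $n\ge1$, on $K_{n+1}\setminus K_n$ we have
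\[
 |G|\ge|\langle F_n,\vartheta_{n-1}\rangle|-\epsilon_n-2\epsilon_{n+1}>n-1 .
\]
Thus the injective null curve $G$ is proper, and hence an embedding.
\end{proof}

\end{document}
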